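\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}_1}
\newcommand{\cU}{\mathcal{U}_1}
\newcommand{\cC}{\mathcal{C}_r}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gar}{\mathbb{G}_{a(r)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Elementary exponentiation of commuting nilpotent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sobaje proved that an exponential map for a linear algebraic group in characteristic $p$ identifies commuting $r$-tuples of $[p]$-nilpotent elements with infinitesimal one-parameter subgroups of height $r$, and that a connected reductive group in pretty good characteristic has a canonical exponential map. We give a simpler proof. Beyond the basic structure theory of reductive groups it uses only the smoothness of centralizers. It needs no description of the restricted nullcone, no classification of nilpotent orbits, no Springer isomorphism, and no lifting of the group to characteristic $0$.
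\end{abstract}

\maketitle

Fix an algebraically closed field $k$ of characteristic $p>0$ and a linear algebraic group $H$ over $k$ with Lie algebra $\fh$. Write $\cN(\fh)$ for the set of $X\in\fh$ with $X^{[p]}=0$, and $\cC(\cN(\fh))$ for the set of commuting $r$-tuples of such elements. Suslin, Friedlander, and Bendel \cite{SFB1, SFB2} identified the cohomological variety of the $r$-th Frobenius kernel of $H$, up to homeomorphism, with the variety $\Hom(\Gar,H)$ of group scheme homomorphisms. Sobaje \cite[Theorems 2.5, 3.4, 3.5]{So1} showed that every \emph{exponential map} for $H$ gives a bijection
$$\cC(\cN(\fh))\longrightarrow\Hom(\Gar,H),$$
and that a connected reductive group $G$ in pretty good characteristic has a canonical exponential map.

The purpose of this paper is to prove these results more simply, under the same hypotheses. Their depth lies in the existence of the map for $G$. In \cite{So1} this rests on four theorems: the description of $\cN(\fg)$ as the closure of a Richardson orbit \cite{NPV}; its refinement in \cite{CLN}, which supplies a unipotent radical of class less than $p$ and treats unipotent elements; Serre's exponential on such a radical, obtained from characteristic $0$ \cite[\S 5]{Sei}; and the smoothness of centralizers \cite{H}. The same one-parameter subgroups can be extracted from the $SL_2$-homomorphisms of \cite{Sei} and \cite{M2}, which depend on Bala--Carter--Pommerening theory. The later papers \cite{So2} and \cite{So3} obtain the map by restricting a specially constructed Springer isomorphism.

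Of these ingredients we keep only the smoothness of centralizers. The saving comes from replacing unipotent radicals by the groups $U_\lambda$ generated by the root subgroups of degree at least $1$ in a \emph{real} grading $\lambda$. If all degrees are less than $p$, Taylor's formula defines an exponential on $\Lie(U_\lambda)$. If $X^{[p]}=0$, the grading of least norm with $X\in\Lie(U_\lambda)$ does have all degrees less than $p$. This follows from a short convexity argument, which handles $p$-unipotent elements at the same time.

The tools are borrowed, although we prove what we need from them. The Taylor formula is that of Balaji, Deligne, and Parameswaran \cite[\S 6]{BDP}. Extending an exponential by conjugation is the strategy of \cite{CLN}, and checking overlaps on root subgroups is the method of \cite[Proposition 3.3]{So1}. The convexity argument is a special case of the theory of Kempf \cite{K} and Rousseau, with the Kirwan--Ness passage to a leading term. That theory was applied to nilpotent elements by Premet \cite{P} and Tsujii \cite{T}, and to unipotent elements by Clarke and Premet \cite{CP}. A count of degrees like ours occurs in \cite[\S 5]{M1}. Our contribution is to combine these so that the other three theorems are no longer needed.

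Section 1 fixes notation. Section 2 proves the bijection for any $H$ with an exponential map. It uses successive approximation, as in \cite{So1}, but one comparison of matrix coefficients replaces the nested inductions in the distribution algebra. Section 3 constructs the map for $G$ and completes the proof. Section 4 is a supplement, showing that $G$ has no other exponential map and that ours has the property by which the map is singled out in \cite{So1}.

\section{Preliminaries and Conventions}

The letter $G$ is reserved for a connected reductive group over $k$, and $\cU(G)$ is the set of $u\in G$ with $u^p=1$. A dot denotes conjugation or the adjoint action. The stabilizer $C_G(X)$ of $X\in\fg$ is taken with its reduced structure, and $C_\fg(X)=\ker\ad X$.

Let $T$ be a maximal torus of $G$ with root system $\Phi$. The prime $p$ is \emph{good} if $\mathbb{Z}\Phi/\mathbb{Z}\Phi'$ has no $p$-torsion for any $\Phi'\subseteq\Phi$. It is \emph{pretty good} if the same holds for $X^*(T)/\mathbb{Z}\Phi'$ and $X_*(T)/\mathbb{Z}{\Phi'}^\vee$. Pretty good primes are good. We use the smoothness of centralizers in the following form.

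\begin{thm}[{\cite[Theorem 3.3 and Lemma 3.1]{H}}]\label{smooth}
If $p$ is pretty good for $G$, then $\Lie(C_G(X))=C_\fg(X)$ for all $X\in\fg$.
\end{thm}

Order $\Phi$ in any way, choose root homomorphisms $\varphi_\alpha:\Ga\to G$, and let $e_\alpha$ be the derivative of $\varphi_\alpha$ at $0$. A closed subset $\Psi$ of a positive system determines a unipotent group $U_\Psi$ with Lie algebra $\fu_\Psi$ \cite[II.1.7]{J2}. Their elements have unique expressions
$$u=\prod_{\alpha\in\Psi}\varphi_\alpha(c_\alpha(u)),\qquad X=\sum_{\alpha\in\Psi}c_\alpha(X)e_\alpha,$$
and $k[U_\Psi]$ is the polynomial ring on the functions $c_\alpha$. We regard $u$ and $X$ as linear forms on $k[U_\Psi]$, by evaluation and by differentiation at $1$ respectively. Their values on the function $c_\alpha$ are then $c_\alpha(u)$ and $c_\alpha(X)$. For two such sets of roots, $U_\Psi\cap U_{\Psi'}=U_{\Psi\cap\Psi'}$ \cite[14.4]{B}.

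A \emph{grading} $\lambda$ of $G$ consists of a maximal torus $T$ and an additive map $\lambda:\mathbb{Z}\Phi\to\mathbb{R}$. We call $\lambda(\alpha)$ the degree of $\alpha$, write $\fg=\bigoplus_d\fg(d)$ for the resulting decomposition, and put $\|\lambda\|^2=\sum_{\alpha\in\Phi}\lambda(\alpha)^2$. The roots of degree $\ge0$ define a parabolic subgroup $P_\lambda$. Those of degree $\ge1$ define a normal subgroup $U_\lambda$ of $P_\lambda$, with Lie algebra $\fu_\lambda$. It may be smaller than the unipotent radical of $P_\lambda$. The grading is \emph{small} if every root has degree less than $p$.

Grade $k[U_\Psi]$ by $\deg c_\alpha=\lambda(\alpha)$. The degree of a monomial is determined by its $T$-weight, so comultiplication is a graded map. If $\lambda(\beta)\ge0$ and $f\in k[U_\lambda]$ is homogeneous, then for the same reason
$$f(\varphi_\beta(s)\cdot u)=\sum_i s^if_i(u),\qquad \deg f_i=\deg f-i\lambda(\beta).$$
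So conjugation by $P_\lambda$ does not raise degrees. Call the $P_\lambda$-conjugates of $\lambda$ \emph{equivalent} to $\lambda$. We have the following two facts.

\begin{enumerate}
\item[(G1)] Equivalent gradings have the same norm, the same groups $P_\lambda$ and $U_\lambda$, and for each $d$ the same functions of degree at most $d$ on $U_\lambda$.
\item[(G2)] Any two gradings are equivalent to gradings with a common torus.
\end{enumerate}

\noindent The second holds because any two parabolic subgroups share a maximal torus \cite[14.13]{B}, and the maximal tori of $P_\lambda$ are conjugate in $P_\lambda$.

\section{From Exponential Maps to Infinitesimal One-parameter Subgroups}

Embed $H$ in some $GL_n$, so that the $[p]$-mapping of $\fh$ is the $p$-th power of matrices.

\begin{defn}[{\cite[Definition 2.3]{So1}}]\label{def}
An \emph{exponential map} for $H$ is an $H$-equivariant injection $\cE:\cN(\fh)\to H$ with the following properties for every $X\in\cN(\fh)$.
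\begin{enumerate}
\item The map $\cE_X(t)=\cE(tX)$ is a homomorphism of algebraic groups $\Ga\to H$, and $\cE_X(t)\equiv1+tX \pmod{t^2}$.
\item Each $\cE_X(t)$ commutes with every element of $C_\fh(X)$.
\end{enumerate}
\end{defn}

A homomorphism $\phi:\Gar\to H$ is a matrix $\phi(t)=\sum_m\phi_mt^m$ in $H(k[t]/(t^{p^r}))$ satisfying $\phi(s+t)=\phi(s)\phi(t)$. If we set $\phi_m=0$ for $m\ge p^r$, this condition reads
\begin{equation}\label{hom}
\phi_0=1,\qquad \phi_i\phi_j=\binom{i+j}{i}\phi_{i+j}.
\end{equation}
Thus the $\phi_m$ commute. Also $\phi_m^p=0$ for $m>0$, since $p$ divides $\binom{pm}{m}$.

\begin{lemma}\label{first}
Let $\phi,\psi\in\Hom(\Gar,H)$ be distinct, and let $t^mY$ be the lowest term of $\phi-\psi$. Then $m$ is a power of $p$, $Y\in\fh$, and $[Y,\psi]\equiv0\pmod{t^m}$.
\end{lemma}

\begin{proof}
By \eqref{hom}, $\binom{m}{i}Y=0$ for $0<i<m$, so $m$ is a power of $p$. The point $\psi^{-1}\phi$ of $H$ is $1+t^mY$ modulo $t^{m+1}$, so $Y\in\fh$. Finally, $Y=\phi_m-\psi_m$ commutes with $\phi_j=\psi_j$ for all $j<m$.
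\end{proof}

Let $\cE$ be an exponential map. If $X,Y\in\cN(\fh)$ commute, then $\cE_X(s)$ fixes $tY$ by (2), and so commutes with $\cE_Y(t)$ by equivariance. Hence the formula
$$\cE_*(X_0,\ldots,X_{r-1})=\cE_{X_0}(t)\,\cE_{X_1}(t^p)\cdots\cE_{X_{r-1}}(t^{p^{r-1}}) \bmod t^{p^r}$$
assigns a homomorphism to each commuting tuple.

\begin{thm}\label{bijection}
For every exponential map $\cE$ for $H$ and every $r\ge1$, the map $\cE_*:\cC(\cN(\fh))\to\Hom(\Gar,H)$ is bijective.
\end{thm}

\begin{proof}
If two tuples first differ in the entries $X_i\ne X_i'$, the difference of their images has lowest term $t^{p^i}(X_i-X_i')$. So $\cE_*$ is injective.

Suppose that $\phi$ is not in the image. Choose $\psi=\cE_*(X_0,\ldots,X_{r-1})$ so that the lowest term $t^mY$ of $\phi-\psi$ has $m$ as large as possible. By Lemma \ref{first}, $m=p^i$ with $i<r$. We may take $X_j=0$ for $j\ge i$, as these entries do not affect $\psi$ modulo $t^m$.

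The element $Y\in\fh$ commutes with every $X_j$. Otherwise take the least $j$ with $[Y,X_j]\ne0$. By (2), $Y$ commutes with the earlier factors of $\psi$, so $[Y,\psi]$ has lowest term $t^{p^j}[Y,X_j]$. Since $p^j<m$, this contradicts Lemma \ref{first}.

By (2) again, $Y$ commutes with $\psi$, so $Y^p=\phi_m^p-\psi_m^p=0$. We may therefore replace $X_i=0$ by $Y$. The image of the new tuple agrees with $\phi$ modulo $t^{m+1}$, against the choice of $m$.
\end{proof}

\section{The Exponential Map of a Reductive Group}

We define an exponential for each small grading, check that these maps agree, and show that their domains cover $\cN(\fg)$. Only the last step restricts $p$. In the first lemma, powers of $X$ are taken in the convolution algebra $k[U]^*$.

\begin{lemma}\label{taylor}
Let $\lambda$ be small, let $\Psi$ be a closed set of roots of degree $\ge1$, and put $U=U_\Psi$ and $\fu=\fu_\Psi$. Let $V\subseteq k[U]$ be the space of functions of degree less than $p$. There is a unique isomorphism of varieties $\exp_U:\fu\to U$ such that
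\begin{equation}\label{formula}
f(\exp_UX)=\sum_{i=0}^{p-1}\frac{X^i(f)}{i!}\qquad\text{for all }f\in V.
\end{equation}
For $X\in\fu$, the map $t\mapsto\exp_U(tX)$ is a homomorphism with derivative $X$. Moreover, $\fu\subseteq\cN(\fg)$ and $U\subseteq\cU(G)$.
\end{lemma}

\begin{proof}
Comultiplication is graded, so $V$ is a finite-dimensional subcoalgebra and $V^*$ is a quotient algebra of $k[U]^*$. Let $I\subseteq V^*$ be the ideal of forms vanishing on constants. Functions of degree less than $1$ are constant, so a product of $i$ elements of $I$ kills all functions of degree less than $i$. In particular $I^p=0$, and $e(a)=\sum_{i<p}a^i/i!$ is an isomorphism of varieties $I\to1+I$, inverted by the truncated logarithm.

Since $\lambda$ is small, $V$ contains every $c_\alpha$. Thus $U$ embeds as a closed subgroup of $1+I$, and $\fu$ as a restricted Lie subalgebra of $I$. All the assertions follow once we show that $e(\fu)=U$.

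Let $X\in\fu$, and let $f,f'$ be homogeneous with $\deg f+\deg f'<p$. The Leibniz rule gives
$$e(X)(ff')=\sum_{i+j<p}\frac{X^i(f)}{i!}\,\frac{X^j(f')}{j!}=e(X)(f)\;e(X)(f').$$
The second equality holds because $i+j\ge p$ forces $i>\deg f$ or $j>\deg f'$. Therefore $e(X)$ agrees on every monomial in $V$ with evaluation at the point of $U$ with coordinates $e(X)(c_\alpha)$. So $e(\fu)\subseteq U$. Equality holds because $e(\fu)$ is closed of dimension $\dim U$ and $U$ is irreducible.
\end{proof}

Write $\exp_\lambda$ for this map when $U=U_\lambda$. By (G1), equivalent gradings give the same map.

\begin{lemma}\label{glue}
If $\lambda$ and $\mu$ are small, then $\exp_\lambda$ and $\exp_\mu$ agree on $\fu_\lambda\cap\fu_\mu$ and map it onto $U_\lambda\cap U_\mu$.
\end{lemma}

\begin{proof}
By (G2) we may assume that $\lambda$ and $\mu$ have the same torus. The intersections are then $\fu_\Psi$ and $U_\Psi$, where $\Psi$ consists of the roots of degree $\ge1$ for both gradings. Each coordinate $c_\alpha$ of $U_\lambda$ or $U_\mu$ restricts on $U_\Psi$ to the coordinate of the same name, or to $0$ if $\alpha\notin\Psi$. For $f=c_\alpha$, formula \eqref{formula} makes no reference to a grading. So both maps restrict to the bijection $\exp_{U_\Psi}$.
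\end{proof}

The next proposition takes the place of the results of \cite{NPV} and \cite{CLN}.

\begin{prop}\label{cover}
If $p$ is good for $G$, then
$$\cN(\fg)=\bigcup_{\lambda\ \mathrm{small}}\fu_\lambda\qquad\text{and}\qquad\cU(G)=\bigcup_{\lambda\ \mathrm{small}}U_\lambda.$$
\end{prop}

\begin{proof}
Lemma \ref{taylor} gives the inclusions $\supseteq$. For the converse, assume first that $p$ is pretty good, and let $x$ be an element of $\cN(\fg)$ or of $\cU(G)$. Say that a grading $\lambda$ \emph{contains} $x$ if $x\in\fu_\lambda$ or $x\in U_\lambda$, as appropriate.

Some grading contains $x$: the element lies in the unipotent radical of a Borel subgroup or in its Lie algebra \cite[11.10, 14.26]{B}, and we can grade by height. For a fixed torus, the gradings containing a conjugate of $x$ form a finite union of closed sets $\{\lambda : \lambda\ge1\text{ on }S\}$ with $S\subseteq\Phi$. So among all gradings containing $x$ there is one, $\lambda$, of least norm. Define the leading term of $x$ to be
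$$Z=\sum_{\lambda(\alpha)=1}c_\alpha(x)e_\alpha\in\fg(1).$$

We claim that $C_G(Z)\subseteq P_\lambda$. Let $g\in C_G(Z)$ and $\mu=g\cdot\lambda$, so that $Z\in\fu_\mu$ and $\|\mu\|=\|\lambda\|$. Take gradings $\lambda'$ and $\mu'$ equivalent to $\lambda$ and $\mu$ with a common torus, and let $c'_\alpha$ be root coordinates for that torus. Consider a root $\alpha$ with $c'_\alpha(x)\ne0$, so that $\lambda'(\alpha)\ge1$. If $\lambda'(\alpha)=1$, then by (G1) the function $c'_\alpha$ is a linear combination of the old coordinates of degree $1$. In that case $c'_\alpha(Z)=c'_\alpha(x)\ne0$, and so $\mu'(\alpha)\ge1$. It follows that for sufficiently small $\epsilon>0$ the grading
$$\nu=(1-\epsilon)\lambda'+\epsilon\mu'$$
is at least $1$ on every root with $c'_\alpha(x)\ne0$. Hence $\nu$ contains $x$, and $\|\nu\|\ge\|\lambda'\|=\|\mu'\|$. Strict convexity of the Euclidean ball forces $\lambda'=\mu'$. Thus $P_\lambda=P_\mu=g\cdot P_\lambda$, and $g\in P_\lambda$ because parabolic subgroups are self-normalizing. This proves the claim.

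Theorem \ref{smooth} now gives $C_\fg(Z)\subseteq\Lie(P_\lambda)$. In other words,
\begin{equation}\label{injective}
\ad Z:\fg(d)\to\fg(d+1)\quad\text{is injective for all }d<0.
\end{equation}
Let $N$ be $\ad x$ or $\Ad(x)-1$, as appropriate. Then $N^p=0$, and $N$ is the sum of $\ad Z$ and operators of degree greater than $1$. In the group case this is because $\Ad(\varphi_\alpha(c))$ is $1+c\ad e_\alpha$ plus operators of weights $2\alpha,3\alpha,\ldots$. The component of degree $p$ in $N^p$ is therefore $(\ad Z)^p$, which must vanish. But \eqref{injective} shows that $(\ad Z)^p$ is injective on $\fg(-d)$ for $d>p-1$. Since $\Phi=-\Phi$, every root has degree at most $p-1$, and $\lambda$ is small.

Finally, let $p$ be good. The map from $G$ to its adjoint group identifies the gradings and the groups $U_\lambda$. It is bijective on unipotent elements and on nilpotent elements \cite[2.7]{J1}, and it respects $p$-th powers. So the proposition depends only on the root system. We may thus replace $G$ by a product of general linear groups and simple groups not of type $A$, for which $p$ is pretty good.
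\end{proof}

\begin{thm}\label{exp}
Let $p$ be good for $G$. There is a unique map
$$\exp:\cN(\fg)\longrightarrow\cU(G)$$
extending $\exp_\lambda$ for every small grading $\lambda$. It is a $G$-equivariant bijection and satisfies condition \textup{(1)} of Definition \ref{def}.
\end{thm}

\begin{proof}
By Lemma \ref{glue}, the maps $\exp_\lambda$ agree on overlaps, and so do their inverses. By Proposition \ref{cover} they glue to a bijection $\cN(\fg)\to\cU(G)$. It is equivariant because conjugation by $g$ carries $\exp_\lambda$ to $\exp_{g\cdot\lambda}$. Condition (1) is part of Lemma \ref{taylor}.
\end{proof}

\begin{thm}\label{main}
If $p$ is pretty good for $G$, then $\exp$ is an exponential map, and
$$\exp_*:\cC(\cN(\fg))\longrightarrow\Hom(\Gar,G)$$
is bijective for every $r\ge1$.
\end{thm}

\begin{proof}
By equivariance, $\exp(tX)$ centralizes $C_G(X)$. It therefore acts trivially on the Lie algebra of that group, which is $C_\fg(X)$ by Theorem \ref{smooth}. This is condition (2), and Theorem \ref{bijection} applies.
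\end{proof}

\section{Uniqueness}

The map $\exp$ involves no choices. We now show that it is canonical in a stronger sense, and compare it with the map of \cite{So1}. The first half of the next proof recovers a known property of optimal cocharacters \cite{P, T}. The second half is the weight argument of \cite[Proposition 4.3]{So1}.

\begin{prop}\label{unique}
If $p$ is good for $G$, then $\exp$ is the only $G$-equivariant map $\cE:\cN(\fg)\to G$ satisfying condition \textup{(1)} of Definition \ref{def}. In particular, in pretty good characteristic $G$ has exactly one exponential map.
\end{prop}

\begin{proof}
Let $X\in\cN(\fg)$. We first find a small grading with $X\in\fg(1)$. For this we may replace $G$ by the product at the end of the proof of Proposition \ref{cover}, whose Lie algebra has a nondegenerate invariant bilinear form \cite[I.5.3]{SS}. Take $\lambda$ and $Z$ as in that proof, with $x=X$. Dualizing \eqref{injective} shows that $\ad Z$ maps $\fg(d-1)$ onto $\fg(d)$ for $d>1$. So the orbit of $Z$ under the unipotent radical of $P_\lambda$ is dense in $Z+\sum_{d>1}\fg(d)$. Orbits of unipotent groups on affine varieties are closed \cite[4.10]{B}, so this orbit contains $X$. After conjugating $\lambda$ we have $X\in\fg(1)$.

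The conditions that $X\in\fg(1)$ and that $\lambda$ be small are rational linear equations and strict inequalities, so we may take $\lambda$ rational. Some positive multiple $n\lambda$ is then given by a cocharacter $\sigma$. Equivariance yields $\sigma(c)\cdot\cE_X(t)=\cE_X(c^nt)$, and likewise for $\exp$. Suppose that $\cE_X(t)-\exp(tX)$ is nonzero, with lowest term $t^mY$. Condition (1) gives $m>1$, so Lemma \ref{first}, applied with $r$ large, gives $m\ge p$ and $Y\in\fg$. But $\sigma(c)\cdot Y=c^{nm}Y$, whence $Y\in\fg(m)=0$, a contradiction.
\end{proof}

\begin{prop}\label{parabolic}
Let $p$ be good for $G$, and let $P$ be a parabolic subgroup whose unipotent radical $U$ has nilpotence class less than $p$. Give $\fu$ the Baker--Campbell--Hausdorff group law. Then $\exp$ induces a $P$-equivariant isomorphism of algebraic groups $\fu\to U$ whose tangent map is the identity.
\end{prop}

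\begin{proof}
Choose simple roots for which $P$ is standard. Give degree $0$ to those of its Levi factor and degree $1$ to the others, so that $U=U_\lambda$. In good characteristic the $j$-th term of the descending central series of $U$ is generated by the root subgroups of degree $\ge j$ (\cite[Lemma 4]{ABS}; see also \cite[\S 4.4]{M1}). Hence $\lambda$ is small. By the proof of Lemma \ref{taylor}, $\exp_\lambda$ is the restriction of the truncated exponential of an associative algebra $I$ with $I^p=0$. The Baker--Campbell--Hausdorff identity holds in $I$, since its terms of degree less than $p$ have denominators prime to $p$. The remaining assertions are contained in Lemma \ref{taylor} and Theorem \ref{exp}.
\end{proof}

\begin{remark}
The map of \cite[Theorem 3.4]{So1} is equivariant and satisfies (1), so it equals $\exp$ by Proposition \ref{unique}. In that theorem uniqueness is phrased through the property in Proposition \ref{parabolic}. To recover this phrasing one needs the fact that the Lie algebras $\fu$ of that proposition cover $\cN(\fg)$ \cite[Theorem 2]{CLN}. An equivariant map with the property then satisfies (1), and so equals $\exp$. We do not reprove this covering theorem, and nothing outside this remark uses it.
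\end{remark}

\begin{thebibliography}{SFB2}

\bibitem[ABS]{ABS} H. Azad, M. Barry, and G. Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra \textbf{18} (1990), 551--562.

\bibitem[BDP]{BDP} V. Balaji, P. Deligne, and A. J. Parameswaran, \emph{On complete reducibility in characteristic $p$}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017), Art. 3.

\bibitem[B]{B} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[CLN]{CLN} J. Carlson, Z. Lin, and D. Nakano, \emph{Support varieties for modules over Chevalley groups and classical Lie algebras}, Trans. Amer. Math. Soc. \textbf{360} (2008), 1879--1906.

\bibitem[CP]{CP} M. Clarke and A. Premet, \emph{The Hesselink stratification of nullcones and base change}, Invent. Math. \textbf{191} (2013), 631--669.

\bibitem[H]{H} S. Herpel, \emph{On the smoothness of centralizers in reductive groups}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3753--3774.

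\bibitem[J1]{J1} J. C. Jantzen, \emph{Nilpotent orbits in representation theory}, in Lie Theory, Progr. Math. \textbf{228}, Birkh\"auser, 2004, 1--211.

\bibitem[J2]{J2} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[K]{K} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem[M1]{M1} G. McNinch, \emph{Abelian unipotent subgroups of reductive groups}, J. Pure Appl. Algebra \textbf{167} (2002), 269--300.

\bibitem[M2]{M2} G. McNinch, \emph{Optimal $SL(2)$-homomorphisms}, Comment. Math. Helv. \textbf{80} (2005), 391--426.

\bibitem[NPV]{NPV} D. Nakano, B. Parshall, and D. Vella, \emph{Support varieties for algebraic groups}, J. Reine Angew. Math. \textbf{547} (2002), 15--49.

\bibitem[P]{P} A. Premet, \emph{Nilpotent orbits in good characteristic and the Kempf--Rousseau theory}, J. Algebra \textbf{260} (2003), 338--366.

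\bibitem[Sei]{Sei} G. Seitz, \emph{Unipotent elements, tilting modules, and saturation}, Invent. Math. \textbf{141} (2000), 467--502.

\bibitem[So1]{So1} P. Sobaje, \emph{Exponentiation of commuting nilpotent varieties}, J. Pure Appl. Algebra \textbf{219} (2015); arXiv:1306.5348.

\bibitem[So2]{So2} P. Sobaje, \emph{Springer isomorphisms in characteristic $p$}, Transform. Groups \textbf{20} (2015); arXiv:1210.4629.

\bibitem[So3]{So3} P. Sobaje, \emph{Unipotent elements and generalized exponential maps}, Adv. Math. \textbf{333} (2018); arXiv:1708.04153.

\bibitem[SS]{SS} T. A. Springer and R. Steinberg, \emph{Conjugacy classes}, in Seminar on Algebraic Groups and Related Finite Groups, Lecture Notes in Math. \textbf{131}, Springer, 1970, 167--266.

\bibitem[SFB1]{SFB1} A. Suslin, E. Friedlander, and C. Bendel, \emph{Infinitesimal $1$-parameter subgroups and cohomology}, J. Amer. Math. Soc. \textbf{10} (1997), 693--728.

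\bibitem[SFB2]{SFB2} A. Suslin, E. Friedlander, and C. Bendel, \emph{Support varieties for infinitesimal group schemes}, J. Amer. Math. Soc. \textbf{10} (1997), 729--759.

\bibitem[T]{T} T. Tsujii, \emph{A simple proof of Pommerening--Premet theorem}, J. Algebra \textbf{320} (2008), 2196--2208.

\end{thebibliography}

\end{document}
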